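\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{result}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Property T and flatness of microstate spaces]{A short proof that
property T von Neumann algebras have free entropy dimension $\leq 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung and Shlyakhtenko proved that $\delta_0(X)\leq 1$ for every finite
selfadjoint generating set $X$ of a diffuse von Neumann algebra with
property T. We give a simpler proof. A one-line identity shows that the
difference of two microstates which are close in operator norm is nearly
a commutator. Each small piece of the $k\times k$ microstate space thus
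lies near an affine space of dimension at most $k^2$, and the theorem
follows from the volume bound for nets in a ball.
\end{abstract}

\maketitle

\section*{Introduction}

Voiculescu's free entropy dimension $\delta_0(X)$ (\cite{V2}, \cite{V3})
measures the size of the sets of matrices whose moments approximate those
of a selfadjoint tuple $X$. Property T limits the ways in which such
matrices can be deformed, so one expects it to keep $\delta_0(X)$ small.
The bound $\delta_0(X)\leq 1$ was obtained by Voiculescu \cite{VT} for
certain generators of $L(SL_n(\mathbb Z))$, $n\geq 3$, by Ge and Shen
\cite{GS} for all generators of such algebras, and by Connes and
Shlyakhtenko \cite{CS} for generators of the group ring of a property T
group. The general statement is due to Jung and Shlyakhtenko \cite{JS}:

\begin{result}
Let $X$ be a finite tuple of selfadjoint elements generating a diffuse
tracial von Neumann algebra $N$ with property T. Then $\delta_0(X)\leq 1$.
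More precisely, $\delta_0(X)=1$ if $N$ embeds into an ultrapower
$\mathcal R^\omega$ of the hyperfinite $\mathrm{II}_1$ factor, and
$\delta_0(X)=-\infty$ otherwise.
\end{result}

The proof in \cite{JS} starts from an intertwiner between two nearby
embeddings of $N$. Its polar decomposition is lifted to matrices, which
shows that nearby microstates have large corners that are almost
conjugate. The corners and the partial isometries between them are
counted with Szarek's entropy estimates for Grassmannians and unitary
groups \cite{Sz}, and the remaining matrix entries are counted separately.
Hayes, Jekel and Kunnawalkam Elayavalli \cite{HJK1} iterated a
quantitative form of this argument to prove that algebras with a Kazhdan
tuple are strongly $1$-bounded. Together with an analysis of direct sums,
this gave a second proof of the theorem.

We start from the same intertwiner, but use it linearly. If
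$\xi w=w\eta$, then
\begin{equation}\label{eq:key}
 \xi-\eta-[w,\eta]=(\xi-\eta)(1-w).
\end{equation}
Property T makes $\|1-w\|_2$ small. So $\xi-\eta$ is a commutator with
$\eta$, up to an error which is small compared with the operator norm of
$\xi-\eta$. For $k\times k$ matrices, the selfadjoint commutators with
$\eta$ form a real vector space of dimension at most $k^2$, however long
the tuple $\eta$ is. Shrinking the radius of a cover of the microstate
space by a factor $a$ therefore multiplies its size by at most
$(\mathrm{const}/a)^{k^2}$, and this gives $\delta_0(X)\leq1$. The polar
decomposition, the lifting of partial isometries, the corners and Szarek's
estimates all drop out. We need no Kazhdan tuple and no decomposition over
the center.

Several ingredients are borrowed. Lemma~\ref{lem:T} and its use in a
matrix ultraproduct are the opening step of \cite{JS}, which follows ideas
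of Connes and Popa. Linearizing a microstate space and refining a cover
one scale at a time is a method of Jung \cite{J3}, streamlined in
\cite{HJK2}. There the linearization comes from Taylor expansion of
polynomial relations, and it also calls for a change of norm. Our change
of norm, Lemma~\ref{lem:norms}, is a known fact (see \cite{HPV}), which we
prove by the greedy argument of Frieze and Kannan \cite{FK}. The
contribution of this note is to obtain the linearization directly from
property T, for arbitrary generators, by means of \eqref{eq:key}.

\section{Property T, Intertwiners, and Tangent Spaces}

In what follows $(N,\tau)$ is a tracial von Neumann algebra with property
T, generated by a $p$-tuple $X$ of selfadjoint elements. Embeddings are
normal, unital and trace-preserving. We use property T in the following
form, which is implied both by Popa's definition \cite[Section 4]{P} and
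by the quantitative version, going back to \cite{CJ}, that is used in
\cite{JS}.

\begin{itemize}
\item[(T)] For every $a>0$ there are a finite set $F\subset N$ and a
$\delta>0$ with the following property. If a vector $v$ in a Hilbert
$N$-$N$ bimodule satisfies
$\langle xv,v\rangle=\langle vx,v\rangle=\tau(x)$ for $x\in N$ and
$\|zv-vz\|<\delta$ for $z\in F$, then there is a vector $w$ with
$\|w-v\|<a$ and $xw=wx$ for all $x\in N$.
\end{itemize}

We write $\|\cdot\|_\infty$ for the operator norm and $\|\cdot\|_2$ for
the $L^2$-norm of the normalized trace. On tuples, each of these norms is
the \emph{maximum} over the entries, and products and commutators with a
single element are taken entrywise. Fix $R>\|X\|_\infty$. The microstate
space $\Gamma(m,k)$ consists of the $\xi\in(M_k^{sa}(\mathbb C))^p$ with
$\|\xi\|_\infty\leq R$ whose moments of degree at most $m$ differ from
those of $X$ by less than $1/m$. For $\eta\in(M_k^{sa}(\mathbb C))^p$ put
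\[
 T_\eta=\{\,i[h,\eta]: h\in M_k^{sa}(\mathbb C)\,\}.
\]
This is the tangent space to the unitary orbit of $\eta$. It is a real
vector space of dimension at most $k^2$.

\begin{lemma}\label{lem:T}
For every $a>0$ there is an $r>0$ with the following property. If
$\pi,\sigma$ are embeddings of $N$ into a tracial von Neumann algebra $M$
and $\|\pi(X)-\sigma(X)\|_2\leq r$, then $\pi(X)w=w\sigma(X)$ for some
$w\in L^2(M)$ with $\|1-w\|_2<a$.
\end{lemma}

\begin{proof}
Take $F$ and $\delta$ from (T). For each $z\in F$ choose a polynomial
$q_z$ with $\|z-q_z(X)\|_2<\delta/3$. By telescoping, these polynomials
have a common $\|\cdot\|_2$-Lipschitz constant $L>0$ on tuples of operator
norm at most $R$, independent of $M$. With $r=\delta/(3L)$ we get
$\|\pi(z)-\sigma(z)\|_2<\delta$ for $z\in F$. Now apply (T) to the vector
$1\in L^2(M)$, with $N$ acting through $\pi$ on the left and through
$\sigma$ on the right.
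\end{proof}

The next lemma says that microstate spaces are nearly flat at small
scales. Here $\dist_2$ is the distance for $\|\cdot\|_2$.

\begin{lemma}\label{lem:flat}
Let $a$ and $r$ be as in Lemma~\ref{lem:T}, and let $0<\epsilon\leq r$.
There is an $m$ such that for all $k$ and all $\xi,\eta\in\Gamma(m,k)$,
\[
 \|\xi-\eta\|_\infty\leq\epsilon
 \quad\Longrightarrow\quad
 \dist_2(\xi-\eta,T_\eta)\leq a\epsilon .
\]
\end{lemma}

\begin{proof}
Suppose that for every $m$ there is a counterexample
$\xi_m,\eta_m\in\Gamma(m,k_m)$. These sequences define tuples $\xi,\eta$
in the tracial ultraproduct $M=\prod_\omega M_{k_m}(\mathbb C)$, where
$\omega$ is a free ultrafilter. Both tuples have the moments of $X$, so
both are images of $X$ under embeddings of $N$. Also
$\|\xi-\eta\|_2\leq\|\xi-\eta\|_\infty\leq\epsilon\leq r$.
Lemma~\ref{lem:T} gives $w\in L^2(M)$ with $\xi w=w\eta$ and
$\|1-w\|_2<a$. By \eqref{eq:key},
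\[
 \|\xi-\eta-[w,\eta]\|_2\leq\|\xi-\eta\|_\infty\|1-w\|_2<a\epsilon .
\]
The left side stays below $a\epsilon$ when $w$ is replaced by a close
enough element of $M$. Represent that element by matrices $w_m$. Then
$\|\xi_m-\eta_m-[w_m,\eta_m]\|_2<a\epsilon$ for some $m$. Taking
selfadjoint parts does not increase $\|\cdot\|_2$, fixes $\xi_m-\eta_m$,
and turns $[w_m,\eta_m]$ into
$i[\operatorname{Im}w_m,\eta_m]\in T_{\eta_m}$. So this pair is not a
counterexample.
\end{proof}

\section{The Covering Estimate}

Let $K_\epsilon(S)$ be the least number of closed $\|\cdot\|_2$-balls of
radius $\epsilon$, with arbitrary centers, that cover $S$. Set
\[
 \mathbb K_\epsilon(X)=\lim_{m\to\infty}\limsup_{k\to\infty}
 k^{-2}\log K_\epsilon(\Gamma(m,k)),
\]
where $\log 0=-\infty$; the limit in $m$ is decreasing. As in \cite{JS},
we work with Jung's description of $\delta_0$
\cite[Remark 2.3 and Corollary 2.4]{J1}:
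\begin{equation}\label{eq:dim}
 \delta_0(X)=\limsup_{\epsilon\to0}
 \frac{\mathbb K_\epsilon(X)}{|\log\epsilon|}.
\end{equation}
(Our conventions for norms and balls differ from those of \cite{J1} by a
factor of at most $3\sqrt p$ in the radius, which does not affect the
formula.)

All our counting rests on the usual volume bound:
\begin{itemize}
\item[(V)] In a real normed space of dimension $d$, every subset of a ball
of radius $\rho$ contains an $s$-net with at most $(1+2\rho/s)^d$ points.
\end{itemize}
Indeed, a maximal $s$-separated subset is an $s$-net, and the open balls
of radius $s/2$ about its points are disjoint and lie in a ball of radius
$\rho+s/2$.

To apply Lemma~\ref{lem:flat} we need pieces that are small in operator
norm. The cost of passing to such pieces does not depend on the scale.

\begin{lemma}\label{lem:norms}
Let $C=3^{20p}$. Every $\|\cdot\|_2$-ball in $(M_k^{sa}(\mathbb C))^p$ is
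covered by at most $C^{k^2}$ closed $\|\cdot\|_\infty$-balls of the same
radius.
\end{lemma}

\begin{proof}
By translating, scaling and taking products, it suffices to treat the unit
ball for $p=1$. It consists of the selfadjoint $y$ with $\Tr(y^2)\leq k$,
where $\Tr$ is the unnormalized trace. By (V), the unit sphere of
$\mathbb C^k$ contains a $\frac14$-net $V$ with $\#V\leq 9^{2k}$. If
$\|y\|_\infty>1$, approximating an extremal eigenvector gives $v\in V$
with $|\langle yv,v\rangle|\geq\frac12\|y\|_\infty>\frac12$. For the
appropriate sign,
\[
 \Tr\big((y\pm\tfrac12vv^*)^2\big)
 =\Tr(y^2)-|\langle yv,v\rangle|+\tfrac14<\Tr(y^2)-\tfrac14 .
\]
Replace $y$ by $y\pm\frac12vv^*$ and repeat. After at most $4k$ steps the
operator norm must be at most $1$. Thus the original $y$ is within
operator distance $1$ of a sum of $4k$ elements of
$\{0\}\cup\{\pm\frac12vv^*:v\in V\}$. There are at most
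$(1+2\cdot9^{2k})^{4k}\leq3^{20k^2}$ such sums.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a finite selfadjoint generating tuple of a tracial von Neumann
algebra $N$ with property T. Then $\delta_0(X)\leq1$. Moreover:\\
(a) if $N$ is diffuse and embeds into $\mathcal R^\omega$, then
$\delta_0(X)=1$;\\
(b) if $N$ does not embed into $\mathcal R^\omega$, then
$\delta_0(X)=-\infty$.
\end{theorem}

\begin{proof}
Fix $0<a<1/3$ and take $r$ from Lemma~\ref{lem:T}. Let
$0<\epsilon\leq r/2$, and let $m$ be so large that Lemma~\ref{lem:flat}
holds with $2\epsilon$ in place of $\epsilon$.

By Lemma~\ref{lem:norms}, $\Gamma(m,k)$ is a union of at most
$C^{k^2}K_\epsilon(\Gamma(m,k))$ nonempty sets of operator norm diameter
at most $2\epsilon$. Let $S$ be one of them and fix $\eta\in S$. By
Lemma~\ref{lem:flat}, each element of $S-\eta$ is within
$\|\cdot\|_2$-distance $2a\epsilon$ of a vector in $T_\eta$, and this
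vector has $\|\cdot\|_2$-norm at most $4\epsilon$. By (V), the ball of
radius $4\epsilon$ in $T_\eta$ has an $a\epsilon$-net with at most
$(9/a)^{k^2}$ points. Hence $K_{3a\epsilon}(S)\leq(9/a)^{k^2}$, and so
\[
 K_{3a\epsilon}(\Gamma(m,k))\leq(9C/a)^{k^2}K_\epsilon(\Gamma(m,k)).
\]
Letting $k$ and then $m$ tend to infinity gives
\begin{equation}\label{eq:step}
 \mathbb K_{3a\epsilon}(X)\leq\mathbb K_\epsilon(X)+\log(9C/a),
 \qquad 0<\epsilon\leq r/2 .
\end{equation}

Put $\epsilon_n=(3a)^nr/2$, and note that
$\mathbb K_{\epsilon_0}(X)<\infty$ by (V). If
$\epsilon_n\leq\epsilon\leq\epsilon_{n-1}$, then \eqref{eq:step} gives
$\mathbb K_\epsilon(X)\leq\mathbb K_{\epsilon_n}(X)\leq
\mathbb K_{\epsilon_0}(X)+n\log(9C/a)$, while
$|\log\epsilon|=n|\log 3a|+O(1)$. By \eqref{eq:dim},
\[
 \delta_0(X)\leq\frac{\log(9C/a)}{|\log 3a|}.
\]
Since $C$ does not depend on $a$, letting $a\to0$ proves
$\delta_0(X)\leq1$.

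What remains does not involve property T, and goes as in \cite{JS}. If
$N$ embeds into $\mathcal R^\omega$, then $X$ has finite dimensional
approximants: for each $m$, $\Gamma(m,k)\neq\emptyset$ for all large $k$.
Every generating tuple of a diffuse algebra with such approximants has
$\delta_0\geq1$ (\cite[Section 4]{J2}, or Remark~\ref{rem:lower} below).
This proves (a). If for every $m$ some $\Gamma(m,k_m)$ is nonempty, then
$N$ embeds into
$\prod_\omega M_{k_m}(\mathbb C)\subset\mathcal R^\omega$. So in case (b)
there is an $m$ for which every $\Gamma(m,k)$ is empty, and
$\delta_0(X)=-\infty$.
\end{proof}

\begin{remark}\label{rem:lower}
For completeness, we show that Jung's lower bound also follows from (V)
and Lemma~\ref{lem:norms}. Let $B_2$ and $B_\infty$ be the unit balls of
$M_k^{sa}(\mathbb C)$ for the two norms. The real part is a contraction of
the unitary group $U_k$ onto $B_\infty$. So for $s>0$, comparison of
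volumes and Lemma~\ref{lem:norms} give
\[
 s^{-k^2}\leq K_s(B_2)\leq C^{k^2}K_s(B_\infty)\leq C^{k^2}K_s(U_k).
\]

Fix $0<t<1$. The condition
$(\mu\times\mu)\{(\lambda,\lambda'):|\lambda-\lambda'|\leq t\}<2t$ on a
probability measure $\mu$ is weakly open, and it holds for the uniform
measure on $[0,1]$. As $N$ is diffuse, some selfadjoint element of $N$ has
this distribution. The condition therefore holds for the distribution of
$q(X)$ for some selfadjoint polynomial $q$, and then for that of
$y=q(\eta)$ whenever $\eta\in\Gamma(m,k)$ and $m$ is large. Fix such an
$\eta$ and diagonalize $y$, with eigenvalues $\lambda_i$. The complex span
$E$ of the matrix units $e_{ij}$ with $|\lambda_i-\lambda_j|\leq t$ has
real dimension at most $4tk^2$, and $\dist_2(z,E)\leq\|[z,y]\|_2/t$ for
every matrix $z$.

Let $L$ be a Lipschitz constant for $q$ as in Lemma~\ref{lem:T}, and let
$\epsilon<1$. If $u,v\in U_k$ and the microstates $u\eta u^*$, $v\eta v^*$
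lie in one $\epsilon$-ball, then $\|[v^*u,y]\|_2\leq2L\epsilon$. So $u$ is
within $2L\epsilon/t$ of the $\|\cdot\|_2$-unit ball of $vE$. With
$s=(1+2L/t)\epsilon$, (V) gives
\[
 (Cs)^{-k^2}\leq K_s(U_k)\leq(3/\epsilon)^{4tk^2}K_\epsilon(\Gamma(m,k)).
\]
Thus $\delta_0(X)\geq1-4t$ when $X$ has finite dimensional approximants,
and $t$ was arbitrary.
\end{remark}

\begin{remark}
Each use of \eqref{eq:step} loses an additive constant. This does not
affect $\delta_0$, but it means that the argument as written does not give
the strong $1$-boundedness proved in \cite{HJK1} for algebras with a
Kazhdan tuple.
\end{remark}

\end{document}
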